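\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newcommand{\D}{\text{d}}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\uK}{\underline{K}}
\newcommand{\ut}{\underline{\theta}}

\title{\textbf{Fefferman--Graham, Bondi and Fluid Gauges in Any Dimension,
and the Flat Limit to All Orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We match the Fefferman--Graham gauge, the Bondi gauge and the fluid/gravity
derivative expansion in arbitrary dimension, to all orders in the radial
expansion. A solution of the derivative expansion is equivalent to a
Fefferman--Graham solution together with a boundary velocity, and finite changes
of velocity remain regular when the cosmological constant vanishes. We then ask
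which Ricci-flat solutions are limits of anti-de Sitter ones. For the full
non-linear Einstein equations in every even dimension, we prove that each
asymptotically flat power-series solution with a round celestial sphere and the
standard radiative falloff is such a limit, at all radial orders simultaneously.
Its news, mass and angular-momentum aspects and subleading data are unrestricted.
In four dimensions we allow any Carrollian boundary geometry with compact cuts,
and find that a solution is a limit if and only if its Weyl component $\Psi_0$
peels. This is automatic for spherical cuts and can fail on a torus.
\end{abstract}

\tableofcontents

\section{Introduction}

Near a conformal boundary, Einstein's equations can be solved as a series in a
radial coordinate. With a negative cosmological constant, the solutions are
labelled by a boundary metric and an energy--momentum tensor. Without it, they are
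labelled by a shear, by mass and angular-momentum aspects, and by an infinite
tower of subleading tensors. To derive flat holography from anti de Sitter, one
needs to know how the gauges used on the two sides are related, and whether the
limit reaches every flat solution. Three gauges are involved.
\begin{itemize}
\item \textit{Fefferman--Graham gauge}. Its solution space is known in every
dimension \cite{FG,dHSS}, but it has no flat limit.

\item \textit{Bondi gauge}. It was designed for radiation at null infinity
\cite{Bondi}, and the higher-dimensional falloffs are given in \cite{TKS} (see
\cite{MSP} for a geometric analysis of the free data). In four-dimensional anti de
Sitter, it was mapped to the Fefferman--Graham gauge, up to the order of the
energy--momentum tensor, in \cite{PST,CFR}.

\item \textit{Derivative expansion}. This null gauge, also called covariant
Newman--Unti gauge, depends on a boundary velocity. It was used in any dimension
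within the hydrodynamic approximation in \cite{BLMMS}, and compared in that regime
with the Fefferman--Graham gauge in \cite{GM}. Exact treatments exist in three and
four dimensions \cite{CMPR,frames,FfA}; see \cite{HHNO} for a related gauge at
null infinity.
\end{itemize}

Ciambelli, Marteau, Petropoulos and Ruzziconi \cite{CMPR} matched these gauges and
took their flat limit in three dimensions, leaving higher dimensions open. In
their setting the radial series terminates and there is no radiation. In four
dimensions, Campoleoni et al.\ \cite{FfA} showed that the flat data emerge when
the anti-de Sitter data are expanded in the cosmological constant and the line
element is required to stay finite. Their computation is carried to order $1/r^2$.
Bekaert, Campoleoni, Pekar and Raj \cite{BCPR} recently obtained all orders in
every even dimension for free fields of any spin, including linearized gravity. To
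our knowledge, no all-order result is available for the non-linear theory above
three dimensions.

The purpose of this paper is to provide one. The bulk has dimension $d+1=n+2$, and
its metric $G$ obeys
\begin{equation}
\text{Ric}(G)=-d\kappa\, G,\qquad \kappa=1/\ell^2\geq 0 .
\end{equation}
As in the works above, a \emph{solution} is a formal radial series with smooth
coefficients. We establish three results.
\begin{itemize}
\item[(I)] For $d\geq2$ and $\kappa>0$, solutions of the derivative expansion are
in bijection with pairs made of a Fefferman--Graham solution and a boundary
velocity. Bondi solutions correspond to velocities without vorticity, after a
change of radial coordinate.

\item[(II)] In four dimensions, a Ricci-flat power-series solution with compact
cuts and arbitrary Carrollian boundary geometry is a limit of anti-de Sitter
solutions if and only if $\Psi_0=\mathcal O(r^{-5})$ in a vorticity-free frame.

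\item[(III)] In every even dimension, each Ricci-flat power-series solution whose
cuts have metric $r^2\big(h+\mathcal O(r^{-n/2})\big)$, with $h$ the round metric
of $S^n$, is a limit of anti-de Sitter solutions.
\end{itemize}
In (II) and (III), a single family converges at every radial order, on any given
compact interval of retarded time and in any hydrodynamic frame.

Several ingredients are borrowed. The geodesic construction behind (I) is
standard, and what we need from it is its uniformity in $\kappa$. Expanding the
data in $\kappa$ is the idea of \cite{FfA}. The necessity in (II) rests on an
equation found in \cite{PST,CFR}. The difficulty in (III) lies between the
radiative and Coulombic orders, where the anti-de Sitter coefficients are obtained
by dividing by $\kappa$. In the linear theory, these orders are controlled by the
explicit ``mirror relation'' of \cite{BCPR}. We use instead a propagation
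argument, which needs no explicit solution. We then adjust moments of the shear,
a device adapted from characteristic gluing \cite{ACR,CCG}.

Section \ref{sec:gauges} defines the gauges and organizes Einstein's equations.
Section \ref{sec:matching} proves (I), and section \ref{sec:flat} proves (II) and
(III).

\section{Anti-de Sitter Gauges in Any Dimension}\label{sec:gauges}

Boundary coordinates are $x^a=(u,x^i)$, with $i=1,\dots,n$. Products of one-forms
are symmetrized.

\subsection{Fefferman--Graham}\label{sec:FG}

For $\kappa>0$, a conformally compact Einstein metric with boundary metric $g$ can
be written uniquely as
\begin{equation}\label{FG}
\D s^2=\frac1{\rho^2}\Big(\frac{\D\rho^2}{\kappa}+g+\rho^2g^{(2)}+\dots
+\rho^d\ln\rho\;\tilde g^{(d)}+\rho^dg^{(d)}+\dots\Big).
\end{equation}
We use the following theorem \cite{FG,dHSS}. The Lorentzian metric $g$ is
arbitrary. The terms preceding $g^{(d)}$, as well as the trace and the divergence
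of $g^{(d)}$, are local functions of $g$. The trace-free part $t$ of $g^{(d)}$ is
otherwise free, and $(g,t)$ determine the series. Logarithms occur only for even
$d\geq4$. For odd $d$ the only condition on $t$ is $\nabla^at_{ab}=0$, so every
$g$ admits a solution without logarithms. The holographic energy--momentum tensor
is $\frac{d}{16\pi G_N\ell}\,t$, plus a local function of $g$ when $d$ is even.

\subsection{Bondi}

The Bondi gauge, with radial coordinate $r_B$, is defined by
\begin{equation}\label{Bondi}
G_{r_Br_B}=0,\qquad G_{r_Bi}=0,\qquad
\pa_{r_B}\det\big(r_B^{-2}G_{ij}\big)=0 .
\end{equation}
We write $G_{ur_B}=-e^{2\beta}$ and call $\beta_0$ the boundary value of $\beta$.
The only boundary condition is that $1/r_B$ defines a conformal compactification
with spacelike cuts $u=\text{const}$.

\subsection{Derivative Expansion}\label{sec:DE}

\subsubsection*{Definition}

With $z=1/r$, the line element is, for any $\kappa\geq0$,
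\begin{equation}\label{DE}
\D s^2=-2\tau\,\D r+r^2\gamma=\frac{2\tau\,\D z+\gamma}{z^2},\qquad
\gamma=g+z\gamma_1+z^2\gamma_2+\dots,\qquad g=h-\kappa\tau^2 .
\end{equation}
Here $\tau$ is a boundary one-form and the $\gamma_m$ are boundary symmetric
tensors. The tensor $h$ is positive definite on $\ker\tau$, and its kernel is
spanned by a vector $v$ with $\tau(v)=1$. The origin of $r$ is fixed by
\begin{equation}\label{origin}
\tr_h\gamma_1=0,
\end{equation}
where the trace is taken over $\ker\tau$. For $\kappa>0$ and even $d\geq4$, powers
of $\ln z$ are allowed from order $z^d$ on.

For $\kappa>0$, $v$ is the fluid velocity $u^a$ of \cite{CMPR}, with
$g(v,v)=-\kappa$ and $\tau_a=-\ell^2u_a$. For $\kappa=0$, the pair $(h,v)$ is a
Carrollian structure and $\tau$ is a choice of Carrollian frame.

\subsubsection*{Einstein equations in a vorticity-free frame}

Section \ref{sec:frames} will show that it suffices to study $\tau=\D u$,
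$v=\pa_u$. Then
\begin{equation}\label{NU}
\D s^2=-2\D u\,\D r-V\D u^2+r^2q_{ij}(\D x^i-U^i\D u)(\D x^j-U^j\D u),
\qquad V=r^2S .
\end{equation}
A subscript $m$ denotes the coefficient of $z^m$, so that $q_0=h$, $U_0=0$,
$S_0=\kappa$ and $\tr_hq_1=0$.

Let $\sigma=r^2q$, with Levi--Civita connection $\nabla$, and let a prime denote
$\pa_r$. We use the null vectors $L=\pa_r$ and
$N=\pa_u+U^i\pa_i-\frac12V\pa_r$, and set
\begin{equation}
K=\tfrac12\sigma^{-1}\sigma',\quad
Q=\tfrac12q^{-1}(\pa_u+\mathcal L_U)q,\quad
\uK=Q-\tfrac12VK,\quad
\zeta_i=\tfrac12\sigma_{ij}U'^j,
\end{equation}
with $\theta=\tr K$ and $\ut=\tr\uK$. The bulk connection $\mathsf D$ obeys
\begin{equation}
\begin{aligned}
\mathsf D_LL&=0,& \mathsf D_iL&=K^j{}_i\pa_j+\zeta_iL,&
\mathsf D_NL&=\tfrac12V'L-\zeta^i\pa_i,\\
\mathsf D_LN&=\zeta^i\pa_i,& \mathsf D_iN&=\uK^j{}_i\pa_j-\zeta_iN,&
\mathsf D_NN&=-\tfrac12V'N+\tfrac12\nabla^iV\pa_i ,
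\end{aligned}
\end{equation}
where indices are raised with $\sigma$. Together with the Gauss equation, this
gives
\begin{align}
R_{LL}&=-\theta'-\tr K^2,\label{RLL}\\
R_{Li}&=\zeta_i'+\theta\zeta_i+\nabla_jK^j{}_i-\pa_i\theta,\\
R^i{}_j&=\big(\text{Ric}(\sigma)+2\uK'+\theta\uK+\ut K+2[K,\uK]\big)^i{}_j
-\nabla^i\zeta_j-\nabla_j\zeta^i-2\zeta^i\zeta_j,\\
R_{Ni}&=\nabla_j\uK^j{}_i-\pa_i\ut
-\big(\pa_u+\mathcal L_U-\tfrac12V\pa_r+\ut\big)\zeta_i
+\tfrac12\pa_iV'-\tfrac12K^j{}_i\pa_jV,\label{RNi}\\
R_{NN}&=-\big(N+\tfrac12V'\big)\ut-\tr\uK^2
+\tfrac12\nabla^i\nabla_iV+\zeta^i\pa_iV.\label{RNN}
\end{align}
Now define
\begin{equation}
\vartheta=z\pa_z,\qquad P=\tfrac12q^{-1}\vartheta q,\qquad p=\tr P,\qquad
Z_i=\tfrac12q_{ij}\vartheta U^j,
\end{equation}
so that $K=z(1-P)$ and $\zeta=-Z/z$. With indices raised by $q$, the first three
components yield the \emph{main equations}
\begin{align}
&(\vartheta-1)p+\tr P^2=0,\label{m1}\\
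&(\vartheta-d+p)Z_i=z\big(\nabla_jP^j{}_i-\pa_ip\big),\label{m2}\\
&\Big((\vartheta-d+p)\big[S(1-P)\big]+d\kappa
+z\big\{(n-p-2\vartheta)Q+(1-P)\tr Q-2[P,Q]\big\}\Big)^i{}_j\nonumber\\
&\hspace{3cm}+z\big(\nabla^iZ_j+\nabla_jZ^i\big)-2Z^iZ_j
+z^2\text{Ric}(q)^i{}_j=0.\label{m3}
\end{align}

When they hold, $\text{Ric}+d\kappa G$ vanishes on $L^\perp$ and therefore equals
$L\otimes Y+Y\otimes L$ for some vector $Y$. The contracted Bianchi identity reads
\begin{equation}
\mathsf D_LY+\theta Y+\mathsf D_YL+L\operatorname{div}Y-\mathsf D(L\cdot Y)=0 .
\end{equation}
Its product with $L$ gives $\theta\,L\cdot Y=0$, so $L\cdot Y=0$. Its product with
$\pa_i$ then gives $(\pa_r+\theta)Y_i=0$. If $Y_i=0$, then $Y=fL$ with
$(\pa_r+\theta)f=0$. Since $\theta=nz+\dots$, a series annihilated by
$\pa_r+\theta$ vanishes as soon as its $z^n$ coefficient does. The remaining
Einstein equations are thus $\mathcal E_i=\mathcal E_u=0$, where $\mathcal E_i$
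and $\mathcal E_u$ are the $z^n$ coefficients of $R_{Ni}$ and $R_{NN}$.

\subsubsection*{Solution space}

Consider power-series solutions, and let $c_m$ be the $h$-trace-free part of
$q_m$. On coefficients, indices and covariant derivatives refer to $h$.
Equation \eqref{m1} fixes $\tr_hq_m$ for $m\geq2$. For $m\neq d$, equation
\eqref{m2} fixes $Z_m$, hence $U_m$, and the trace of \eqref{m3} fixes $S_m$. In
particular
\begin{equation}
Z_1=0,\qquad S_1=\tfrac2n\Theta,\qquad \Theta=\tr Q_0 .
\end{equation}
None of these steps divides by $\kappa$. We are left with the data
\begin{equation}
h,\ c_1,\ \dots,\ c_n,\ S_d,\ Z_d,\ c_d,\ c_{d+1},\ \dots
\end{equation}

Let $e_m$ be the $h$-symmetric trace-free part of the $z^m$ coefficient of
\eqref{m3}. The antisymmetric part can be ignored: \eqref{m3} is $q$-symmetric, so
its first non-zero coefficient is $h$-symmetric. Inspecting each term gives
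\begin{align}
e_1&=\tfrac n2\big(\kappa c_1+(\pa_uh)^{\text{TF}}\big),\label{e1}\\
e_m&=\tfrac12m(d-m)\,\kappa\,c_m+\tfrac12(n+2-2m)\,\pa_uc_{m-1}
+A_mc_{m-1}+F_m+\kappa\tilde F_m,\qquad m\geq2.\label{em}
\end{align}
Here $A_m$ is a pointwise linear map built from $h$ and $\pa_uh$. The term $F_m$
depends on $h,c_1,\dots,c_{m-2}$, and also on $S_d,Z_d$ if $m>d$. The term
$\tilde F_m$ may in addition depend on $c_{m-1}$. All are polynomial in $\kappa$,
$h^{-1}$, the data and their derivatives. If a coefficient of $z^m$ has weight
$m$, a derivative weight one and $\kappa$ weight zero, then $e_m$ has weight $m$.

At order $z^d$, the coefficients $Z_d$, $S_d$ and $c_d$ drop out of \eqref{m2} and
\eqref{m3}. What remains are conditions on $h,c_1,\dots,c_n$, one of which is
$e_d=0$. We call them the \emph{resonance conditions}.

Finally, expanding \eqref{RNi} and \eqref{RNN} with $R_{LL}=R_{Li}=0$, we find
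\begin{align}
\mathcal E_u&=\tfrac n2\pa_uS_d+\tfrac d2\Theta S_d-\kappa\nabla^iZ_{d\,i}
-\tfrac d2\kappa\tr(c_dQ_0)+J,\label{Eu}\\
\mathcal E_i&=(\pa_u+\Theta)Z_{d\,i}-\tfrac12\pa_iS_d
+\tfrac d2\kappa\nabla^jc_{d\,ij}+J_i,\label{Ei}
\end{align}
where $J$ and $J_i$ are polynomial in $\kappa$ and depend only on
$h,c_1,\dots,c_n$. For $n=1$ and a flat boundary, $-S_2$ and $-Z_2$ are the
aspects $M$ and $N$ of \cite{CMPR}, and we recover their equations
$\pa_uM=2\kappa\pa_\phi N$ and $\pa_uN=\frac12\pa_\phi M$.

\section{Gauge Matching}\label{sec:matching}

\subsection{Coordinate Transformation}\label{sec:geo}

All the transformations we need come from one construction. Let $G$ be a solution
with $\kappa\geq0$, compactified by $\bar G=\Omega^2G$. Let $k$ be a null vector
field along the boundary, with $k(\Omega)=1$. Call $X(\lambda,x)$ the geodesic of
$\bar G$ that leaves the boundary point $x$ with velocity $k$. In bulk coordinates
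$y^M$,
\begin{equation}\label{exp}
X^M(\lambda,x)=\exp\Big[\lambda\Big(\dot y^A\frac{\pa}{\pa y^A}
-\bar\Gamma^A_{BC}\dot y^B\dot y^C\frac{\pa}{\pa\dot y^A}\Big)\Big]y^M
\Big|_{y=x,\ \dot y=k(x)} .
\end{equation}
If logarithms are present, one integrates the geodesic equation iteratively
instead, and they enter $X$ from order $\lambda^{d+1}$ on.

Contracting Einstein's equations twice with $\dot X$ gives
$n\,\ddot\Omega=-\Omega\,\text{Ric}(\bar G)(\dot X,\dot X)$. Hence
$\Omega=\lambda+\mathcal O(\lambda^3)$. The affine parameter of $G$, defined by
$\D r=-\D\lambda/\Omega^2$, is then
\begin{equation}
r=\lambda^{-1}+f(x)+\mathcal O(\lambda),
\end{equation}
with no $\ln\lambda$ term at order one. Thus $(z=1/r,x)$ are regular coordinates
at the boundary, and $z/\Omega\to1$. In these coordinates $G_{rr}=0$, and the
geodesic equation gives $\pa_rG_{ra}=\frac12\pa_aG_{rr}=0$. The metric therefore
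has the form \eqref{DE}, with
\begin{equation}
\tau_a=\bar G(k,\pa_a),\qquad g_{ab}=\bar G(\pa_a,\pa_b)\quad\text{at }\Omega=0 .
\end{equation}
Changing $f$ shifts $\gamma_1$ by an arbitrary multiple of $g$, so \eqref{origin}
fixes $f$.

The construction has two properties that we use repeatedly.
\begin{itemize}
\item \textit{Uniqueness}. In any metric \eqref{DE}, the lines of constant $x$ are
null geodesics with affine parameter $r$. The coordinates are therefore determined
by the boundary coordinates, the conformal representative $g$ and the vector
$k=\pa_z$.
\item \textit{Uniformity}. Each coefficient of the new metric is a polynomial in
finitely many derivatives of $k$, of the coefficients of $\bar G$, and of the
boundary values of $\bar G^{-1}$ and $h^{-1}$. No division by $\kappa$ occurs.
\end{itemize}

\subsection{From Fefferman--Graham to Derivative Expansion}\label{sec:FGDE}

\subsubsection*{Solution space matching}

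For the metric \eqref{FG} and $\Omega=\rho$, the admissible vectors are
$k=\pa_\rho-v/\kappa$ with $g(v,v)=-\kappa$, and they give
$\tau=-g(v,\cdot)/\kappa$. Each Fefferman--Graham solution and each velocity thus
produce a solution \eqref{DE}. Conversely, a solution \eqref{DE} is conformally
compact, so it has a Fefferman--Graham form with the same $g$. Both normal forms
are unique, so the two maps are inverse to each other. This is the bijection in
(I).

To locate the energy--momentum tensor, compare two solutions with the same $g$ and
$v$, whose tensors $t$ differ by $\delta t$. Their geodesics, and their functions
$z(\lambda)$, first differ at order $\lambda^{d+1}$. The two coordinate systems
therefore differ by a vector $z^{d+1}(\alpha\pa_z+\eta^a\pa_a)+\dots$. At leading
order $\rho=z$ and $x_{\text{FG}}=x-zv/\kappa$. The $z^d$ coefficient of
$\delta(z^2G)$ is then
\begin{equation}
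\delta t_{ab}\Big(\D x^a-\frac{v^a}\kappa\D z\Big)
\Big(\D x^b-\frac{v^b}\kappa\D z\Big)
+2(d+1)\,\D z\,\big[\alpha\tau+g(\eta,\cdot)+\tau(\eta)\D z\big]
-2\alpha\,(2\tau\D z+g).
\end{equation}
Its $\D z^2$ and $\D z\,\D x^a$ components must vanish:
\begin{equation}
2(d+1)\tau(\eta)=-\delta t(v,v)/\kappa^2,\qquad
n\alpha\,\tau+(d+1)g(\eta,\cdot)=\delta t(v,\cdot)/\kappa .
\end{equation}
Evaluating the second equation on $v$ gives $\alpha=\delta t(v,v)/(2n\kappa)$.
Therefore
\begin{equation}\label{dict}
\gamma_d=t-\frac{t(v,v)}{n\kappa}\,g+\mathcal K[g,v],
\end{equation}
where the local tensor $\mathcal K$ is obtained by running the construction with
$t=0$. The relation can be solved for $t$, because
$(\gamma_d-\mathcal K)(v,v)=\frac dn\,t(v,v)$.

In fluid variables and with $\ell=1$, write
$t=\frac{16\pi G_N}d\big[\varepsilon(\mathrm u^2+h/n)+2\mathrm u\,j+\Pi\big]$,
where $\mathrm u=-\tau$, $j$ is transverse, and $\Pi$ is transverse and
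trace-free. Then
\begin{equation}
\gamma_d-\mathcal K=16\pi G_N\Big(\frac{\varepsilon}{d-1}\,\mathrm u^2
+\frac2d\,\mathrm u\,j+\frac1d\,\Pi\Big).
\end{equation}
For $d=3$, these are the coefficients in equation (2.53) of \cite{FfA}.

The tensor $\mathcal K$ vanishes, for every $v$, when $g$ is conformally flat and
$d\neq2,4$. Indeed, such a $g$ bounds a metric of constant curvature whose series
\eqref{FG} is even and stops at $\rho^4$ \cite{SS}, so that $t=0$. For that metric
the Jacobi equation reads $\mathsf D_L^2\pa_a=\kappa\tau_aL$. It implies
$\pa_r^3G_{ab}=0$, hence $\gamma_d=0$.

\subsubsection*{The resonance conditions for odd $d$}

Let $d$ be odd and $\kappa\neq0$. Solve $e_1=\dots=e_n=0$ for $c_1,\dots,c_n$ in
terms of $h$, and substitute in the resonance conditions. Each of them becomes a
finite Laurent sum $\sum_\mu\kappa^\mu O_\mu[h]$, where $O_\mu$ is polynomial in
$h$, $h^{-1}$ and the derivatives of $h$.

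For every $h(u,x)$ and every $\kappa>0$, the metric $g=h-\kappa\D u^2$ has a
Fefferman--Graham solution without logarithms. By the above, it has a power-series
solution \eqref{NU}. The Laurent sums therefore vanish for all $h$ and all
$\kappa>0$, and each $O_\mu$ is identically zero. Hence
\begin{equation}\label{res}
e_1=\dots=e_n=0\quad\Longrightarrow\quad
\text{all resonance conditions hold, in particular }e_d=0 .
\end{equation}
Being a polynomial identity, this remains true when $h$ is a formal power series
in $\kappa$ and the $c_m$ are formal Laurent series.

\subsection{Changes of Hydrodynamic Frame}\label{sec:frames}

By uniqueness, a residual diffeomorphism of \eqref{DE} is composed of a boundary
diffeomorphism, a Weyl rescaling $r\to e^{\omega(x)}r$ and a change of $k$.
Preserving the time orientation, the possible $k$ are labelled by one-forms $b$
with $b(v)=0$:
\begin{equation}\label{k}
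k=\pa_z+b^\sharp-\frac{|b|^2}{1+\Gamma}\,v,\qquad \Gamma=\sqrt{1+\kappa|b|^2}.
\end{equation}
Here $b^\sharp\in\ker\tau$ and $|b|$ are defined with $h$. The new frame is
\begin{equation}\label{boost}
\tau\to\Gamma\tau+b,\qquad v\to\Gamma v-\kappa\,b^\sharp .
\end{equation}
This is a finite Lorentz boost for $\kappa>0$, and the Carroll boost
$\tau\to\tau+b$ for $\kappa=0$. The residual diffeomorphisms thus depend on $2d$
functions. For $d=2$, these are the four functions found from an ansatz in
\cite{CMPR}, and \eqref{k} reproduces the coefficients called $T_1$ and $Z_1$ in
their map from the Bondi gauge, with $\Gamma=\mathcal N$.

The metric $2\tau\D z+h-\kappa\tau^2$ stays non-degenerate at $\kappa=0$.
Uniformity then has the following consequence. If a family of solutions converges
coefficient by coefficient as $\kappa\to0$, and the parameters of a residual
diffeomorphism converge too, then the transformed family converges to the
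transformed limit.

\subsection{From Derivative Expansion to Bondi}

In a Bondi metric, the radial lines are null geodesics. Section \ref{sec:geo},
with $\Omega=1/r_B$ and $k=\pa_\Omega$, changes only the radial coordinate and
gives \eqref{DE} with $\tau=e^{2\beta_0}\D u$. Conversely, if
$\tau\wedge\D\tau=0$, then $\tau$ has this form locally. With $q$ the restriction
of $\gamma$ to the cuts, the coordinate
\begin{equation}
r_B=r\Big(\frac{\det q}{\det h}\Big)^{1/2n}=r-\frac{\tr c_1^2}{8n\,r}+\dots
\end{equation}
satisfies \eqref{Bondi}, as in the four-dimensional flat case \cite{BL}. This
completes the proof of (I).

Since $\theta=nr_B'/r_B$, equation \eqref{RLL} reads
$n\,r_B''=-r_B\tr\hat K^2$, where $\hat K$ is the trace-free part of $K$. Thus
$r_B=r$ exactly when $\hat K=0$. The two gauges therefore overlap on the metrics
whose radial congruence is free of twist and shear, which are of
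Robinson--Trautman type. For $n=1$ there is no shear, which explains why the Bondi
gauge is a sub-gauge in \cite{CMPR}.

\section{Ricci-Flat Limit}\label{sec:flat}

From now on $n=2s$ is even. The boundary is $I\times\Sigma$, where $\Sigma$ is
compact without boundary and $I=[0,u_1]$. We are given a power-series solution
\eqref{DE} with $\kappa=0$ and $v=\pa_u$. We call it a \emph{flat limit} if there
are solutions \eqref{DE}, for all small $\kappa>0$, such that $\tau$, $v$, $h$ and
every $\gamma_m$ converge to the given ones in $C^\infty(I\times\Sigma)$.

\subsection{Reduction to Finitely Many Orders}\label{sec:red}

\subsubsection*{Choice of frame}

The Carroll boost $b=\D u-\tau$ brings the given solution to the form \eqref{NU}.
If the result is a flat limit, so is the original solution: by section
\ref{sec:frames}, it suffices to boost the family with the parameter $\tau-\D u$.

Moreover, any family converging to a solution \eqref{NU} can itself be put in that
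form. Write $\D u=v^u\tau+\chi$ with $\chi(v)=0$, and set
$e^{-2\omega}=(v^u)^2-\kappa|\chi|^2$. The boost $b=e^\omega\chi$ turns $\tau$
into $e^\omega\D u$. A Weyl rescaling removes $e^\omega$, and transporting the
$x^i$ along the new velocity sets $v=\pa_u$. All three steps tend to the identity.
We therefore work with \eqref{NU} throughout.

\subsubsection*{The subleading tower}

Call \emph{regular jet} a set $h,c_1,\dots,c_n$ of formal power series in
$\kappa$, with smooth coefficients, that solves $e_1=\dots=e_n=0$. By \eqref{res},
it also solves the resonance conditions. We claim that
\begin{quote}
\emph{a Ricci-flat solution is a flat limit whenever its data $h,c_1,\dots,c_n$
are the $\kappa=0$ values of a regular jet.}
\end{quote}

We first construct the other data as power series in $\kappa$. Pair the unknowns
$S_d,Z_d,c_d,c_{d+1},\dots$ with the equations
$\mathcal E_u,\mathcal E_i,e_{d+1},e_{d+2},\dots$, in this order. Consider the
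$\kappa^\mu$ coefficient of one of these equations. By \eqref{em}--\eqref{Ei}, it
is a linear ordinary differential equation in $u$ for the $\kappa^\mu$ coefficient
of the paired unknown. The $u$-derivative has a non-zero constant factor, since
$n+2-2m\neq0$ for $m>d$. The source involves only the regular jet, lower powers of
$\kappa$, and earlier unknowns at the same power.\footnote{The $c_m$ are
trace-free with respect to $h(\kappa)$. At order $\kappa^\mu$, this fixes their
trace with respect to $h|_{\kappa=0}$ algebraically, and the differential equation
governs the trace-free part. The bundle of trace-free tensors does not depend on
$u$, because $h|_{\kappa=0}$ evolves conformally by \eqref{e1}. The same applies
below, where the trace of the corrections to $h$ is fixed by keeping $\det h$
independent of $\kappa$.}

We solve by induction on $\mu$ and, for each $\mu$, along the list. At $u=0$ we
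take the values of the given solution for $\mu=0$, and zero trace-free parts for
$\mu>0$. By uniqueness, the $\mu=0$ terms coincide with the given solution on all
of $I$.

\subsubsection*{From formal series to finite $\kappa$}

By Borel's lemma, there are fields $h$, $S_d$, $Z_d$ and a trace-free $c_d$,
smooth in $(\kappa,u,x)$, whose Taylor series at $\kappa=0$ are the ones just
found. For $\kappa>0$, define every other $c_m$ by $e_m=0$. By \eqref{res}, all
the main equations then hold exactly.

Each coefficient of the metric is a differential polynomial in the four fields,
with finitely many powers of $1/\kappa$. Its asymptotic expansion in $\kappa$
obeys the same recursion as the formal solution, and so equals it. In particular
it has no pole, and the coefficient converges to the given flat value. For the
same reason, $\mathcal E_u$ and $\mathcal E_i$ are $\mathcal O(\kappa^\infty)$ in
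$C^\infty$.

To remove this error, shift $S_d$ by $a$ and $Z_d$ by $y/\sqrt\kappa$, keeping $h$
and $c_d$ fixed. By \eqref{Eu} and \eqref{Ei}, we need
\begin{equation}
\tfrac n2\pa_ua+\tfrac d2\Theta a-\sqrt\kappa\,\nabla^iy_i=-\mathcal E_u,\qquad
(\pa_u+\Theta)y_i-\tfrac12\sqrt\kappa\,\pa_ia=-\sqrt\kappa\,\mathcal E_i .
\end{equation}
This is the sound-wave system of the boundary fluid. It is linear and symmetric
hyperbolic, with energy $\int_\Sigma(\frac n4a^2+|y|^2)$, and its coefficients are
bounded in $C^\infty$ uniformly in $\kappa$. By the standard energy estimates, its
solution with zero initial data exists on $I\times\Sigma$ and is
$\mathcal O(\kappa^\infty)$ with all its derivatives. Every coefficient of the
metric then changes by $\mathcal O(\kappa^\infty)$. The corrected family solves
all of Einstein's equations and has the required limit, which proves the claim.

\subsection{Four Dimensions}\label{sec:4d}

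Let $n=2$. Both $\text{Ric}(h)$ and $c_1^2$ are pure traces, so the trace-free
part of $P_2=q_2-\frac12c_1^2$ is $c_2$. Since $S_1=\Theta$ and $Z_1=0$, equation
\eqref{m3} gives
\begin{equation}
e_2=\kappa c_2+(S_1-\Theta)P_1=\kappa\,c_2 ,
\end{equation}
as in \cite{PST,CFR}. Every flat limit therefore has $c_2=0$.

Conversely, take a Ricci-flat solution with $c_2=0$ and shear $c_1=C$. Let
$c_1(\kappa)$ be the trace-free part of $C$ with respect to $h(\kappa)$. Solve
$e_1=0$ for $h(\kappa)$, order by order in $\kappa$, keeping $\det h$ and
$h|_{u=0}$ fixed. Together with $c_2(\kappa)=0$, this is a regular jet. By section
\ref{sec:red}, the solution is a flat limit.

Up to normalization, $\Psi_0$ is the trace-free part of
$K'+K^2=z^2(\vartheta P-P+P^2)$, which equals $z^4c_2+\mathcal O(z^5)$. The
condition $c_2=0$ is thus $\Psi_0=\mathcal O(r^{-5})$, and (II) is proved.

Equation \eqref{div} below, whose derivation holds for any $h$ when $n=2$, shows
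that $c_2$ is divergence-free. A two-sphere carries no non-zero
transverse-traceless tensor, so every solution with spherical cuts is a flat
limit. On a flat torus, take $S=U=0$ and
$q=q(z)=h+z^2c_2+\dots$, with $c_2\neq0$ constant. This is a plane wave, for which
the only non-trivial equation is \eqref{m1}, solved by the trace of $q$. It is not
a flat limit.

\subsection{Higher Even Dimensions}\label{sec:high}

We turn to (III). The metric $h$ is now that of the unit sphere $S^n$, and
\begin{equation}\label{rad}
c_1=\dots=c_{s-1}=0,\qquad c_s=C(u,x).
\end{equation}
Then $r_B=r\big(1+\mathcal O(z^n)\big)$, so this is the Bondi falloff of
\cite{TKS}. We first build a regular jet from any shear that vanishes at early
times. We then show that the shear of a given solution can be continued into the
past so as to produce its other data.

\subsubsection*{Absence of poles}

Let $C$ be a smooth trace-free tensor on $[-1,u_1]\times S^n$ that vanishes near
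$u=-1$. Let $c_s(\kappa)$ be its trace-free part with respect to $h(\kappa)$, and
keep $\det h(\kappa)$ fixed.

Pair the unknowns $h,c_1,\dots,c_{s-1}$ with $e_1,\dots,e_s$. At $\kappa=0$ these
equations do not involve $c_s$, and they are solved by the round metric and
$c_m=0$. Since $n+2-2m\neq0$ for $m\leq s$, the higher orders in $\kappa$ follow
from linear ordinary differential equations, as in section \ref{sec:red}. We solve
them with zero data at $u=-1$. Global anti de Sitter, with $q=h$, $U=0$ and
$S=\kappa+z^2$, is an exact solution, so all corrections vanish near $u=-1$.

This procedure stops at $m=s+1$, where the $u$-derivative drops out of
\eqref{em}. We therefore \emph{define} $c_{s+1},\dots,c_n$ by
$e_{s+1}=\dots=e_n=0$, dividing by $\kappa$ each time. They are Laurent series in
$\kappa$ that vanish near $u=-1$, and we must show that they have no poles.

By \eqref{res}, $e_d=0$ holds as well. Consider the $s$ equations
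\begin{equation}\label{mid}
e_{s+2}=\dots=e_{n+1}=0 .
\end{equation}
They close on the $s$ tensors $c_{s+1},\dots,c_n$, because $c_d$ is absent from
$e_{n+1}=e_d$. They are also affine in these tensors: the equations have weight at
most $n+1$, whereas a product of two of the tensors has weight at least $n+2$.
Their coefficients and sources are power series in $\kappa$.

Suppose that the highest pole among $c_{s+1},\dots,c_n$ has order $\mu>0$, and let
$w_m$ be the coefficient of $\kappa^{-\mu}$ in $c_m$. The $\kappa^{-\mu}$
coefficient of \eqref{mid} is, for $s<m\leq n$,
\begin{equation}
\tfrac12(n-2m)\,\pa_uw_m+A_{m+1}\big|_{\kappa=0}\,w_m
=\text{terms linear in }w_{s+1},\dots,w_{m-1}.
\end{equation}
All the $w_m$ vanish near $u=-1$. Hence $w_{s+1}=0$, then $w_{s+2}=0$, and so on.
This contradicts the choice of $\mu$.

We have thus obtained a regular jet. At $\kappa=0$, it satisfies \eqref{rad} and
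the flat equations through order $z^d$, and its $c_m$ vanish near $u=-1$.

\subsubsection*{Flat equations between the radiative and Coulombic orders}

Set $\kappa=0$ and assume \eqref{rad}. The main equations give
\begin{equation}
P=\mathcal O(z^s),\qquad p=\mathcal O(z^n),\qquad
Z,\ U,\ \tr Q=\mathcal O(z^{s+1}),\qquad S=z^2+\mathcal O(z^{s+2}).
\end{equation}
Through order $z^d$, the trace-free part of \eqref{m3} therefore has only two
non-linear terms. One is the commutator $[C,\pa_uC]$, which is antisymmetric. The
other is the term $-\frac12C\pa_uC$ in $Q_n$, whose symmetric part is
$-\frac14\pa_uC^2$. We absorb it by defining
\begin{equation}
\tilde c_n=c_n-\tfrac12(C^2)^{\text{TF}},\qquad \tilde c_m=c_m\quad(m<n).
\end{equation}
Let $\Delta$ be the Laplacian of the sphere, and
$(\mathcal Wc)_{ij}=\nabla_{\langle i}\nabla^kc_{j\rangle k}$, where brackets
denote the symmetric trace-free part. For $s<m\leq n$, equation \eqref{m2} gives
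\begin{equation}
Z_m=\frac m2\,U_m=\frac{m-1}{2(m-d)}\,\nabla\cdot c_{m-1}.
\end{equation}
The trace-free part of the variation of $\text{Ric}^i{}_j$ along a trace-free $c$
is $(-\frac12\Delta+1+\mathcal W)c$. Hence
\begin{equation}
\begin{split}
e_{m+1}={}&\tfrac12(n-2m)\pa_u\tilde c_m+(n-m)\nabla_{\langle i}U_{m\,j\rangle}\\
&+\big[\tfrac12(m-1)(n-m)-\tfrac12\Delta+1+\mathcal W\big]c_{m-1}.
\end{split}
\end{equation}
The exact equations are therefore linear:
\begin{equation}\label{chain}
(2m-n)\,\pa_u\tilde c_m=\mathcal D_m\tilde c_{m-1},\qquad
\mathcal D_m=-\Delta+2+(m-1)(n-m)+\frac{2n}{m(d-m)}\,\mathcal W .
\end{equation}

We also need the resonance condition from \eqref{m2}, which is
$(\nabla_jP^j{}_i-\pa_ip)_n=0$. The trace-free part of $P_n$ is
$\frac n2\tilde c_n$. By \eqref{m1}, its trace is
$p_n=-\frac{s^2}{4(n-1)}\tr C^2$, which contributes
$(\frac1n-1)\pa_ip_n=\frac s8\pa_i\tr C^2$. The correction to the connection,
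acting on $P_s=\frac s2C$, contributes $-\frac s8\pa_i\tr C^2$. These cancel, and
\begin{equation}\label{div}
\nabla^j\tilde c_{n\,ij}=0 .
\end{equation}

A trace-free symmetric tensor on $S^n$ splits uniquely into three parts. The
tensor part is transverse, the vector part is $\nabla_{(i}Y_{j)}$ with
$\nabla^iY_i=0$, and the scalar part is $\nabla_{\langle i}\nabla_{j\rangle}Y$.
The operators $\Delta$ and $\mathcal W$ preserve this splitting. On the tensor
part $\mathcal W=0$, so $\mathcal D_m\geq2$. On the other parts, harmonics of
degree $l\geq2$ have the following eigenvalues (see \cite{RO} for $\Delta$), with
$\nu=(l-1)(l+n)$:
\begin{equation}\label{spec}
\begin{array}{l|c|c|c}
&-\Delta&\mathcal W&\mathcal D_m\\ \hline
\text{vector}&\nu-2&-\frac12\nu&
(m-1)(n-m)\big(1+\frac{\nu}{m(d-m)}\big)\\[3pt]
\text{scalar}&\nu-n&-\frac{n-1}n\nu&
(m-2)(n-1-m)\big(1+\frac{\nu}{m(d-m)}\big)
\end{array}
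\end{equation}
On each part, $\mathcal D_m$ is thus either zero or invertible on smooth tensors.

\subsubsection*{Continuing the shear into the past}

Take any Ricci-flat solution obeying \eqref{rad} on $I$. For $1\leq j\leq s$, set
$\mathcal B_j=\prod_{i=1}^j\frac1{2i}\mathcal D_{s+i}$. We claim that there are
smooth tensors $M_j$ on the sphere with
\begin{equation}\label{image}
\tilde c_{s+j}\big|_{u=0}=\mathcal B_jM_j .
\end{equation}
There are three cases.
\begin{itemize}
\item If $s+j\leq n-2$, then $\mathcal B_j$ is invertible, by \eqref{spec}.
\item If $s+j=n$, then $\mathcal B_j$ is invertible on the tensor part. By
\eqref{div}, $\tilde c_n$ has no other part.
\item If $s+j=n-1$, so that $n\geq4$, then $\mathcal B_j$ is invertible on the
tensor and vector parts. Since \eqref{div} holds for all $u$, equation
\eqref{chain} shows that $\mathcal D_nc_{n-1}$ has no scalar part. As
$\mathcal D_n$ is invertible on the scalar part, $c_{n-1}$ has none either.
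\end{itemize}
The constraints of the flat theory thus remove exactly the components that
$\mathcal B_j$ cannot produce.

Now extend $C$ smoothly to $[-1,u_1]$, so that it vanishes near $u=-1$ and
\begin{equation}\label{mom}
\int_{-1}^0\frac{(-u)^{j-1}}{(j-1)!}\,C\,\D u=M_j,\qquad j=1,\dots,s .
\end{equation}
To do so, start from any extension vanishing near $-1$, and add
$\sum_jf_j(u)Y_j(x)$. Here the $f_j$ have compact support in $(-1,0)$ and are dual
to the $s$ polynomials in \eqref{mom}, and $Y_j$ is the deficit in the $j$-th
moment.

The extended shear defines a regular jet. At $\kappa=0$ this jet solves
\eqref{chain} with zero data at $u=-1$. Integrating $j$ times, its
$\tilde c_{s+j}$ at $u=0$ is $\mathcal B_jM_j$, which agrees with the given
solution by \eqref{image}. On $I$, both obey \eqref{chain} with the same $C$, so
they agree there. Section \ref{sec:red} then shows that the given solution is a
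flat limit. This proves (III).

\subsection{Holographic Origin of the Radiation}

The boundary metric of the family just constructed has a simple leading term.
Assign degree one to both $z$ and $\kappa$, and let $\delta\geq1$ be the lowest
degree present in the difference between $q$ and the round metric. Write
$c_m^{(\mu)}$ for the coefficient of $\kappa^\mu$ in $c_m$, with
$c_0=h(\kappa)-h(0)$. Since $\Theta=0$, the only trace-free terms of degree
$\delta+1$ in \eqref{m3} are linear, and come from $\kappa P$ and $z\pa_uq$. For
$m+\mu=\delta$ and $\mu\geq1$, they give
\begin{equation}
(n-2m)\,\pa_uc_m^{(\mu)}=-(m+1)(n-m)\,c_{m+1}^{(\mu-1)} .
\end{equation}
If $\delta<s$, then $c_\delta^{(0)}=0$, and the zero initial data make all these
coefficients vanish, a contradiction. So $\delta=s$ when $C\neq0$. Multiplying the
factors for $m=0,\dots,s-1$, we obtain
\begin{equation}\label{source}
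g=-\frac{\D u^2}{\ell^2}+h+\frac{h_*}{\ell^{n}}+\mathcal O(\ell^{-n-2}),\qquad
\pa_u^{\,n/2}h_*=(-1)^{n/2}\,(n-1)!!\;C .
\end{equation}
The radiation comes from a deformation of the Einstein cylinder of order
$\ell^{-n}$. For $n=2$ this is the known relation between the shear and the
boundary metric \cite{PST,CFR}. For general $n$, it shows that the origin of the
radiation in the source, found for free fields in \cite{BCPR}, persists in the
non-linear theory.

\section{Conclusions}

The relations between the three gauges found in three dimensions in \cite{CMPR}
extend to every dimension, with one change: the Bondi radius differs from the
affine one as soon as the radial congruence has shear. In even dimensions, the
flat limit reaches the whole radiative solution space on the round sphere, to all
radial orders and for the non-linear equations. In four dimensions, the only
obstruction for a general boundary with compact cuts is the failure of $\Psi_0$ to
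peel. The main mechanism is that the absence of logarithms in the
Fefferman--Graham expansion closes the system \eqref{mid}, so that regularity in
$\kappa$ propagates in retarded time.

These statements concern asymptotic series. We have not addressed their radial
convergence, regularity in the interior, or uniformity as the interval of retarded
time becomes infinite. Flat solutions with logarithms lie outside the analysis. So
do radiative solutions in odd bulk dimensions five and higher, whose half-integer
powers of $r$ \cite{TKS} cannot be termwise limits of \eqref{DE}.

Two questions follow naturally. Above four dimensions, the flat limits with
non-round cuts remain to be classified, and section \ref{sec:red} reduces their
construction to finitely many orders. It would also be useful to know whether the
symplectic structure and the charges converge along our families, as they do in
three dimensions for a suitable prescription \cite{frames}.

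\end{document}
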